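\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Dis}{{\mathbb D}}
\newcommand{\Sf}{{\mathbb S}}
\newcommand{\Pol}{{\mathcal H}_*}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyp}[1]{$({\mathcal H}_{#1})$}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the symmetric monotonicity trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Squassina proved that a family of continuous functionals with Mountain Pass geometry, which satisfies the Jeanjean--Toland condition and does not increase under polarization, has a bounded and almost symmetric Palais--Smale sequence for almost every parameter. We give a short, self-contained proof of this theorem in full generality. It needs no deformation lemma, variational principle, partition of unity or differentiation theorem. Almost critical points are found by following the orbit of a single point under local descent maps.
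\end{abstract}
\maketitle

\section{Introduction}

A minimax argument produces a Palais--Smale sequence, but it does not say that the sequence is {\em bounded}. {\sc Struwe} \cite{struwe} discovered that, when the functional depends monotonically on a parameter, a bound can be recovered for almost every value of the parameter. {\sc Jeanjean} \cite{Jj} turned this {\em monotonicity trick} into an abstract theorem for $C^1$ functionals, and {\sc Jeanjean--Toland} \cite{JT} replaced monotonicity by a weaker condition. In another direction, {\sc Van Schaftingen} \cite{vs} showed that functionals which do not increase under polarization have {\em almost symmetric} Palais--Smale sequences at their minimax levels. {\sc Squassina} \cite{sq} obtained both properties for the same sequence, and for functionals which are only continuous. His result is Theorem~\ref{main} below.

The proof in \cite{sq} imports four results: Denjoy's theorem on Dini derivatives, the path lemma \cite[Lemma 2.1]{JT}, the approximation of symmetrized paths \cite[Proposition 3.1]{vs}, and the quantitative deformation theorem of {\sc Corvellec} \cite{corv}. The last one also underlies the non-smooth minimax principles of \cite{sqrad,sqvs}. The usual alternative to it is Ekeland's principle on a space of paths, combined with a deformation near a compact set, as in {\sc Degiovanni--Marzocchi} \cite{dm} and {\sc Katriel} \cite{kat}. Deformations are also used in the more recent monotonicity trick of {\sc Byeon--Ikoma--Malchiodi--Mari} \cite{bimm} for functionals of Szulkin type.

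Our purpose is to prove Theorem~\ref{main} directly from the definitions. Beyond elementary analysis, we use only the fact that metric spaces are paracompact, and in separable spaces even this is unnecessary.

The main simplification concerns the search for almost critical points (Lemma~\ref{descent}). Both approaches just mentioned patch local deformations together so as to lower the energy at a {\em uniform rate}. We need no such uniformity. We compose the local maps as they are, and select by compactness one point of the path whose energy never falls below the minimax level. Its orbit has finite length, so it converges, and the limit is fixed by every map that was used infinitely often. This contradicts the absence of almost critical points.

The other steps also become shorter. A path is made almost symmetric by one formula, \eqref{formula}, in which the energy selects the polarizers. The reparametrization of the ball and the auxiliary closed sets of \cite{sq} then disappear. Denjoy's theorem is replaced by a few lines on outer measure.

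Several ingredients are borrowed. The choice of almost optimal paths at nearby parameters, and the way it yields bounds, come from \cite{struwe,Jj,JT}. Approximating the symmetrization of a path by polarizations, and moving the polarizers continuously to restore the boundary values, is the idea of \cite{vs}; our formula is a streamlined version of it. Local deformations are cut off and composed already in \cite{cdm,dm}. Our descent maps satisfy the inequality of {\sc Caristi} \cite{caristi}, and iterating or composing such maps is classical in fixed point theory \cite{bh,siegel}. Repeating each map infinitely often to reach a common fixed point is also familiar, and is used for polarizations in \cite{vs2}. Lemma~\ref{null} is classical \cite[Chapter IX]{saks}. The statement of Lemma~\ref{descent} is a variant of known localized minimax principles \cite{sqrad,willem}; it is its proof that we have not met in the literature.

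\vskip4pt
Section~\ref{prelim} contains the definitions, Section~\ref{results} the assumptions and statements, and Section~\ref{proofs} the proofs.

\section{Preliminary notions}
\label{prelim}

\subsection{Notions from symmetrization theory}
\label{framework}
We work in the framework of \cite{vs}, as formulated in \cite{sq}. It consists of Banach spaces $(X,\|\cdot\|)$ and $(V,\|\cdot\|_V)$, a set $S\subseteq X$ with the topology of $X$, a path-connected topological space $\Pol$, a {\em symmetrization} $S\to S$, $u\mapsto u^*$, and a {\em polarization} $S\times\Pol\to S$, $(u,H)\mapsto u^H$. The axioms are the following, for all $u,v\in S$ and $H\in\Pol$:
\begin{enumerate}
\item $X$ embeds continuously into $V$;
\item the polarization is continuous;
\item $(u^*)^H=(u^H)^*=u^*$ and $u^{HH}=u^H$;
\item $u^{H_1\cdots H_m}\to u^*$ in $V$, for a fixed sequence $(H_m)_{m\geq1}\subset\Pol$;
\item $\|u^H-v^H\|_V\leq\|u-v\|_V$.
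\end{enumerate}
For general $u\in X$ one puts $u^*:=\Theta(u)^*$, where $\Theta:X\to S$ is a given retraction, Lipschitz for $\|\cdot\|_V$. We measure asymmetry by
$$
\alpha(u):=\|u-u^*\|_V .
$$
By (4) and (5), the symmetrization is $1$-Lipschitz on $(S,\|\cdot\|_V)$. Hence, by (1), there is $L>0$ with
\begin{equation}
\label{lip}
|\alpha(u)-\alpha(v)|\leq L\|u-v\|\qquad\text{for all $u,v\in X$.}
\end{equation}
For $u\in S$, (3) gives $\alpha(u^{H_1\cdots H_m})=\|u^{H_1\cdots H_m}-u^*\|_V$. These functions of $u$ are all $2$-Lipschitz for $\|\cdot\|_V$ and tend to zero pointwise. Therefore
\begin{equation}
\label{unif}
\alpha(u^{H_1\cdots H_m})\to0\qquad\text{uniformly on compact subsets of $S$.}
\end{equation}

\subsection{Notions from non-smooth critical point theory}
Let $g:X\to\R$ be continuous, and write $B(z,\delta)$ for open balls in $X$.

\begin{definition}[\cite{dm}]
The {\em weak slope} $|dg|(z)\in[0,+\infty]$ is the supremum of those $\sigma\geq0$ for which some $\delta>0$ and some continuous $\eta:B(z,\delta)\times[0,\delta]\to X$ satisfy
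\begin{equation}
\label{slope}
\|\eta(x,s)-x\|\leq s,\qquad g(\eta(x,s))\leq g(x)-\sigma s\qquad\text{for all $(x,s)$.}
\end{equation}
If $|dg|(z)=0$, then $z$ is a {\em critical point} of $g$.
\end{definition}

The weak slope is lower semi-continuous, because a map $\eta$ which works for $z$ works for nearby points with a smaller $\delta$. It equals $\|g'(z)\|$ when $g$ is $C^1$.

\begin{definition}[\cite{sq}]
An {\em $(SBPS)_c$-sequence} for $g$ is a bounded sequence $(u_h)\subset X$ with
$$
g(u_h)\to c,\qquad |dg|(u_h)\to0,\qquad \alpha(u_h)\to0.
$$
The functional {\em satisfies $(SBPS)_c$} if each such sequence has a subsequence which converges in $X$.
\end{definition}

\section{The results}
\label{results}

\subsection{Assumptions}
We keep the setting of Section~\ref{framework}. Let $\Dis$ be the closed unit ball of $\R^k$, $k\geq1$, and $\Sf$ its boundary. Fix $\Gamma_0\subset C(\Sf,X)$ such that
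$$
\Gamma:=\{\gamma\in C(\Dis,X):\gamma|_{\Sf}\in\Gamma_0\}
$$
is not empty. We call the elements of $\Gamma$ paths. Let $\Lambda\subset\R$ be a compact interval, and let $f:\Lambda\times X\to\R$ have the following properties.

\vskip4pt\noindent
\hyp{1} Each $f(\lambda;\cdot)$ is continuous.

\vskip4pt\noindent
\hyp{2} For each $\lambda\in\Lambda$,
$$
c(\lambda):=\inf_{\gamma\in\Gamma}\max_{t\in\Dis}f(\lambda;\gamma(t))
\;>\;a(\lambda):=\sup_{\gamma_0\in\Gamma_0}\max_{t\in\Sf}f(\lambda;\gamma_0(t)).
$$

\noindent
\hyp{3} Suppose that $(\lambda_h)\subset\Lambda$ increases strictly to $\lambda$, that $(v_h)\subset X$, and that the three sequences
$$
f(\lambda_h;v_h),\qquad -f(\lambda;v_h),\qquad
\frac{f(\lambda_h;v_h)-f(\lambda;v_h)}{\lambda-\lambda_h}
$$
are bounded above. Then $(v_h)$ is bounded and
$\limsup_h\,[f(\lambda;v_h)-f(\lambda_h;v_h)]\leq0$.

\vskip4pt\noindent
\hyp{4} One has $f(\lambda;u^H)\leq f(\lambda;u)$ for all $\lambda\in\Lambda$, $u\in S$ and $H\in\Pol$. In addition, to each $\gamma\in\Gamma$ there correspond $\hat\gamma\in\Gamma$ and $H_0\in\Pol$ with
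$$
\hat\gamma(\Dis)\subset S,\qquad \hat\gamma|_{\Sf}^{H_0}\in\Gamma_0,\qquad
f(\lambda;\hat\gamma(t))\leq f(\lambda;\gamma(t))\quad\text{for all $\lambda\in\Lambda$, $t\in\Dis$.}
$$

\subsubsection{Comments on the assumptions}
These are the assumptions of \cite{sq}, with one relaxation. There, the bound on $(v_h)$ in \hyp{3} must depend only on a common upper bound of the three sequences, whereas we let it depend on the sequences themselves. Note that $a(\lambda)$ and $c(\lambda)$ are finite, since $\Gamma\neq\emptyset$ and $\Dis$ is compact.

\subsection{Statements}
The following are the main theorem of \cite{sq} and its two corollaries. We assume \hyp{1}--\hyp{4} throughout.

\begin{theorem}
\label{main}
There is an $(SBPS)_{c(\lambda)}$-sequence for $f(\lambda;\cdot)$, for almost every $\lambda\in\Lambda$.
\end{theorem}

\begin{corollary}
\label{cor1}
For almost every $\lambda\in\Lambda$, if $f(\lambda;\cdot)$ satisfies $(SBPS)_{c(\lambda)}$, then it has a critical point $u=u^*$ at level $c(\lambda)$.
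\end{corollary}

\begin{corollary}
\label{cor2}
Suppose that $f(\lambda;\cdot)$ satisfies $(SBPS)_{c(\lambda)}$ for every $\lambda$ in an interval $[1-\sigma,1]\subset\Lambda$, $\sigma>0$. Then there are $\lambda_j\nearrow1$ in this interval such that each $f(\lambda_j;\cdot)$ has a critical point $u_j=u_j^*$ at level $c(\lambda_j)$.
\end{corollary}

\section{Proof of the results}
\label{proofs}

We need three independent lemmas. The first one selects the parameters.

\begin{lemma}
\label{null}
For any function $c:\Lambda\to\R$, the following set has measure zero:
$$
E:=\Big\{\lambda\in\Lambda:\ \lambda>\min\Lambda,\ \ \lim_{\mu\nearrow\lambda}\frac{c(\mu)-c(\lambda)}{\lambda-\mu}=+\infty\Big\}.
$$
\end{lemma}

\begin{proof}
The set $E$ is the union of the countably many sets
$$
F=\{\lambda\in E:\ \lambda>q,\ \ |c(\lambda)|\leq M,\ \ c\geq c(\lambda)\text{ on }[q,\lambda]\},
\qquad q\in\Lambda\cap{\mathbb Q},\ M\in{\mathbb N}.
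$$
Fix one of them, and note that $c|_F$ is nonincreasing. Given $R>0$, let $F_n$ consist of those $\lambda\in F$ for which $c(\mu)-c(\lambda)\geq R(\lambda-\mu)$ for all $\mu\in\Lambda\cap[\lambda-1/n,\lambda]$. With $I_j=[j/n,(j+1)/n)$, $j\in{\mathbb Z}$, we have
$$
R\sum_j\diam(F_n\cap I_j)\leq\sum_j\diam c(F_n\cap I_j)\leq 2M,
$$
the last inequality because $c|_F$ is monotone with values in $[-M,M]$. So $F_n$ has outer measure at most $2M/R$. The sets $F_n$ increase to $F$, and Lebesgue outer measure is continuous along increasing sequences of arbitrary sets. Hence the same bound holds for $F$. Let $R\to\infty$.
\end{proof}

The second lemma makes the top of a path almost symmetric.

\begin{lemma}
\label{symm}
Let $\lambda\in\Lambda$, $\gamma\in\Gamma$ and $\eps>0$. There is $\tilde\gamma\in\Gamma$ such that $f(\mu;\tilde\gamma(t))\leq f(\mu;\gamma(t))$ for all $\mu\in\Lambda$ and $t\in\Dis$, and
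$$
f(\lambda;\tilde\gamma(t))\geq c(\lambda)\quad\Longrightarrow\quad\alpha(\tilde\gamma(t))\leq\eps.
$$
\end{lemma}

\begin{proof}
By \hyp{4} we may assume that $\gamma(\Dis)\subset S$ and $\gamma|_{\Sf}^{H_0}\in\Gamma_0$. By \eqref{unif} there is $m\geq 1$ with $\alpha(\gamma(t)^{H_1\cdots H_m})\leq\eps$ for all $t\in\Dis$. Since $\Pol$ is path-connected, there are continuous maps $P_1,\dots,P_m:\R\to\Pol$ with $P_i=H_0$ on $(-\infty,a(\lambda)]$ and $P_i=H_i$ on $[c(\lambda),+\infty)$. Put
\begin{equation}
\label{formula}
\tilde\gamma(t):=\gamma(t)^{P_1(s)\cdots P_m(s)},\qquad\text{where } s=f(\lambda;\gamma(t)).
\end{equation}
This map is continuous by axiom (2), and $f(\mu;\tilde\gamma(t))\leq f(\mu;\gamma(t))$ by \hyp{4}. If $t\in\Sf$, then $s\leq a(\lambda)$, so $\tilde\gamma(t)=\gamma(t)^{H_0\cdots H_0}=\gamma(t)^{H_0}$. Thus $\tilde\gamma\in\Gamma$. If $f(\lambda;\tilde\gamma(t))\geq c(\lambda)$, then also $s\geq c(\lambda)$, so $\tilde\gamma(t)=\gamma(t)^{H_1\cdots H_m}$.
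\end{proof}

The third lemma finds an almost critical point below any path. We shall use paracompactness \cite{stone}: every open cover of a metric space has a locally finite open refinement.

\begin{lemma}
\label{descent}
Fix $\lambda\in\Lambda$ and write $g=f(\lambda;\cdot)$, $a=a(\lambda)$, $c=c(\lambda)$. For all $\gamma\in\Gamma$ and $\sigma>0$ there are $u\in X$ and $v\in\gamma(\Dis)$ such that $|dg|(u)\leq\sigma$ and
\begin{equation}
\label{below}
c\leq g(u)\leq g(v)-\sigma\|u-v\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be the set of all $u\in X$ which satisfy \eqref{below} for some $v\in\gamma(\Dis)$. Suppose, for a contradiction, that $|dg|>\sigma$ on $Z$.

Call a continuous map $\varphi:X\to X$ a {\em descent} if it is the identity on $\{g\leq a\}$ and
\begin{equation}
\label{car}
\sigma\|\varphi(x)-x\|\leq g(x)-g(\varphi(x))\qquad\text{for all $x\in X$.}
\end{equation}
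A composition of descents is a descent. If $\varphi$ is a descent, then $\varphi\circ\gamma=\gamma$ on $\Sf$, so $\varphi\circ\gamma\in\Gamma$. By the definition of $c$ and by \eqref{car},
$$
K(\varphi):=\varphi(\gamma(\Dis))\cap\{g\geq c\}
$$
is therefore a nonempty compact subset of $Z$.

Each $z\in Z$ is moved by some descent. Indeed, take $\delta$ and $\eta$ as in \eqref{slope}, with $\delta$ so small that $g>a$ on $B(z,\delta)$. Put
$$
\varphi(x):=\eta\big(x,\max\{\delta/2-\|x-z\|,0\}\big)\quad\text{on $B(z,\delta)$},\qquad
\varphi(x):=x\quad\text{elsewhere}.
$$
This map is continuous because $\eta(x,0)=x$. By \eqref{slope}, it is a descent and $g(\varphi(z))<g(z)$. The points moved by a given descent form an open set. Hence the metric space $Z$ has a locally finite open cover $(U_i)$, with descents $\varphi_i$ such that
\begin{equation}
\label{moves}
\varphi_i(x)\neq x\qquad\text{for all $x\in U_i$.}
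\end{equation}

We now define descents $\Phi_0={\rm Id}$ and $\Phi_{n+1}=\varphi_{i_n}\circ\Phi_n$, choosing the indices $i_n$ in consecutive rounds. The round which starts at time $n$ runs once, in any order, through all $i$ such that $U_i$ meets $K(\Phi_n)$. Each round is nonempty and finite, since $K(\Phi_n)$ is nonempty and compact.

The sets $\{v\in\gamma(\Dis):g(\Phi_n(v))\geq c\}$ are nonempty, compact and decreasing, so they have a common point $v$. Its orbit $x_n:=\Phi_n(v)$ satisfies $x_n\in K(\Phi_n)$ and, by \eqref{car},
$$
\sigma\sum_{n\geq0}\|x_{n+1}-x_n\|\leq g(v)-c.
$$
Thus $(x_n)$ converges to some $u\in X$. Each pair $(x_n,v)$ satisfies \eqref{below}, hence so does $(u,v)$. Therefore $u\in Z$, and $u\in U_i$ for some $i$. For all large $n$ we have $x_n\in U_i\cap K(\Phi_n)$, so $i$ occurs in every sufficiently late round. Consequently $x_{n+1}=\varphi_i(x_n)$ for infinitely many $n$. In the limit $u=\varphi_i(u)$, which contradicts \eqref{moves}.
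\end{proof}

\begin{remark}
If $X$ is separable, as are the Sobolev spaces in the examples of \cite{sq}, neither paracompactness nor rounds are needed. One takes a countable open cover of $Z$ satisfying \eqref{moves}, and any sequence $(i_n)$ in which each index occurs infinitely often.
\end{remark}

\subsection{Proof of Theorem~\ref{main}}
By Lemma~\ref{null}, it is enough to consider $\lambda\in\Lambda\setminus E$ with $\lambda>\min\Lambda$. Write $g=f(\lambda;\cdot)$. There are $Q\geq0$ and $(\lambda_h)\subset\Lambda$, strictly increasing to $\lambda$, such that
$$
c(\lambda_h)\leq c(\lambda)+Q\eps_h,\qquad\text{where }\eps_h:=\lambda-\lambda_h.
$$
Choose a path on which $f(\lambda_h;\cdot)\leq c(\lambda_h)+\eps_h$, and apply Lemma~\ref{symm} to it, at the parameter $\lambda$ and with $\eps=\eps_h$. We get $\gamma_h\in\Gamma$ such that every $v$ in the nonempty compact set $A_h:=\gamma_h(\Dis)\cap\{g\geq c(\lambda)\}$ satisfies
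\begin{equation}
\label{top}
f(\lambda_h;v)\leq c(\lambda)+(Q+1)\eps_h,\qquad f(\lambda;v)\geq c(\lambda),\qquad \alpha(v)\leq\eps_h.
\end{equation}
The first two inequalities bound the three sequences in \hyp{3} from above, the quotient by $Q+1$. Hence
\begin{equation}
\label{any}
\text{for any choice of $v_h\in A_h$, the sequence $(v_h)$ is bounded and $g(v_h)\to c(\lambda)$.}
\end{equation}
Choosing maximum points of $g$ on $A_h$, we see that $g\leq c(\lambda)+\sigma_h^2$ on $A_h$, for some positive numbers $\sigma_h\to0$.

Now Lemma~\ref{descent}, applied to $\gamma_h$ and $\sigma_h$, gives $u_h\in X$ and $v_h\in\gamma_h(\Dis)$. By \eqref{below}, we have $v_h\in A_h$ and
$$
|dg|(u_h)\leq\sigma_h,\qquad c(\lambda)\leq g(u_h)\leq c(\lambda)+\sigma_h^2,\qquad \|u_h-v_h\|\leq\sigma_h.
$$
By \eqref{any}, the sequence $(u_h)$ is bounded. By \eqref{lip} and \eqref{top}, $\alpha(u_h)\leq\eps_h+L\sigma_h\to0$. So $(u_h)$ is an $(SBPS)_{c(\lambda)}$-sequence. \qed

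\subsection{Proof of Corollary~\ref{cor1}}
A subsequence of the sequence given by Theorem~\ref{main} converges to some $u\in X$. Since $f(\lambda;\cdot)$ and $\alpha$ are continuous and the weak slope is lower semi-continuous, $u$ is a critical point at level $c(\lambda)$ with $\alpha(u)=0$. \qed

\subsection{Proof of Corollary~\ref{cor2}}
Corollary~\ref{cor1} applies on a subset of $[1-\sigma,1]$ of full measure, and such a set contains a sequence $\lambda_j\nearrow1$. \qed

\end{document}
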